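\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\ddb}{\I\partial\bar\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
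\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sfp}{\mathsf{p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}

\title[$P$-critical metrics and blow-ups]{Polynomial curvature equations for vector bundles:\\ critical metrics, positivity and blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delloque, Napame, Scarpa and Tipler proved that uniform $P$-positivity, a numerical condition on a vector bundle, persists on the blow-up of a point. We lift the solutions of the equation themselves. Given a $P$-positive and $P$-critical metric on a bundle of rank $r$ over a compact K\"ahler $n$-fold, we determine exactly which nearby classes of polynomials on the blow-up have a representative admitting such a metric. No further hypothesis is needed on surfaces, in rank two on threefolds, or when $n\geq 4r^3$. In the other cases we assume an open algebraic condition on the solution at the blown-up point. We also extend the numerical theorem to all birational morphisms, and show that it fails without uniformity. As an application, we obtain higher rank dHYM metrics on iterated blow-ups of surfaces, outside the large volume limit.
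\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A bundle with a Hermitian Yang--Mills connection still has one after a point is blown up, provided the exceptional divisor is small. This goes back to Buchdahl \cite{Bu} on surfaces. Dervan and Sektnan \cite{DS} gave a gluing proof in all dimensions, and Clarke and Tipler \cite{CT} treated more general centres.

That equation is linear in the curvature. Its nonlinear relatives include the deformed Hermitian Yang--Mills (dHYM) equation, the vector bundle Monge--Amp\`ere equation \cite{Pi} and the $Z$-critical equations \cite{DMS}. All are instances of the $P$-critical equation of Delloque, Napame, Scarpa and Tipler \cite{DNST}. In higher rank, the general existence theorems of \cite{DMS,De} perturb a solution on a fixed manifold, and the blow-up theorem of \cite{DNST} concerns a numerical condition only. The purpose of this paper is to solve the equation on the blow-up.

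\subsection{Polynomial curvature equations}

Let $X$ be a compact connected K\"ahler manifold of dimension $n\geq2$, and $E\to X$ a holomorphic bundle of rank $r$. Let $\gamma=\gamma_0+\dots+\gamma_n$, where $\gamma_j$ is a closed real $(n-j,n-j)$-form. For a Hermitian metric $h$, write $F$ for its Chern curvature multiplied by $\frac{\I}{2\pi}$. With $x=(\gamma,F)$, put
\begin{gather*}
P_\gamma(F)=\sum_{j}\frac1{j!}\gamma_j\wedge F^j,\qquad
P'_x(G)=\sum_{j\geq1}\frac1{j!}\gamma_j\wedge\sum_{a+b=j-1}F^a\wedge G\wedge F^b,\\
Q_x(\xi)=\I\Tr\big(\xi^*\wedge P'_x(\xi)\big),\qquad \xi\in\Lambda^{0,1}\otimes\End E.
\end{gather*}
As in \cite{DMS,DNST}, $h$ is \emph{$P$-critical} if $P_\gamma(F)=0$, and \emph{$P$-positive} if $Q_x$ is positive definite at every point. When both hold we call $(\gamma,h)$ a \emph{solution}.

For a subvariety $V$ and a bundle $S$, set $P_V(S)=\int_V[\gamma]\,\ch(S)$. Suppose that $X$ is projective with ample class $H$, and fix signs $\delta_k=\pm1$. A bundle with $P_X(E)=0$ is \emph{$P_\delta$-positive} if $\delta_kP_V(E)>0$ whenever $0<k=\dim V<n$. It is \emph{uniformly} so if $\delta_kP_V(E)\geq\epsilon\,H^k\cdot V$ for some $\epsilon>0$ independent of $V$. The \emph{strong} versions also allow $k=0$.

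\subsection{Blow-ups along points}

Let $\pi\colon\tilde X\to X$ be the blow-up of a point $p$, with exceptional divisor $D$. The numbers attached to a class on $\tilde X$ are denoted by $\tilde P_V$. Our starting point is the following.

\begin{theorem}[{\cite[Theorem 1.13]{DNST}}]\label{thm:DNST}
Let $X$ be projective and $E$ (strongly) uniformly $P_\delta$-positive. Consider the class $\pi^*[\gamma]+\sum_j\varepsilon_jD^{n-j}$, with all $\varepsilon_j$ small. Then $\pi^*E$ is (strongly) $\tilde P_\delta$-positive if and only if it is uniformly so, if and only if $\tilde P_{\tilde X}(\pi^*E)=0$ and $(-1)^k\delta_k\varepsilon_{n-k}>0$ for $0<k<n$.
\end{theorem}

Our main result replaces numerical positivity with the existence of solutions.

\begin{theorem}\label{thm:main}
Let $(\gamma,h)$ be a solution on $E$, and let $p$ be any point of $X$. Assume one of the following:
\begin{enumerate}
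\item[(a)] $n=2$;
\item[(b)] $n=3$, and either $r=2$ or $\gamma_3=0$;
\item[(c)] $r=1$, or $n\geq4r^3$.
\end{enumerate}
Fix a neighbourhood $O$ of $p$ and $\kappa>0$. There is $\eta>0$ such that, for every class $\mathbf c\in\bigoplus_kH^{k,k}(\tilde X,\R)$ with $\|\mathbf c-\pi^*[\gamma]\|<\eta$, the following are equivalent.
\begin{enumerate}
\item There is a solution $(\tilde\gamma,\tilde h)$ on $\pi^*E$ with $\tilde\gamma\in\mathbf c$.
\item There is such a solution which, outside $\pi^{-1}(O)$, is $\kappa$-close to $(\gamma,h)$ in $C^0\times C^2$.
\item $\tilde P_D(\pi^*E)>0$, and $\tilde P_{\tilde X}(\pi^*S)=0$ for every holomorphic direct summand $S$ of $E$, including $E$ itself.
\end{enumerate}
\end{theorem}

For the classes of Theorem~\ref{thm:DNST}, $\tilde P_D(\pi^*E)=(-1)^{n-1}r\varepsilon_1$. Hence, for a simple bundle on a surface and $\delta_1=1$, the numerical conditions in the two theorems coincide. The bundle need not be simple, the solution need not be near a large volume limit, and no relation is imposed between the sizes of the $\varepsilon_j$.

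Hypotheses (a)--(c) enter only through linear algebra at $p$. Let $\cS=\cS_{n,r}$ be the set of pairs $x=(\gamma,F)$ with constant coefficients on $\C^n$, where $F\in\Lambda^{1,1}_\R\otimes\Herm_r$, such that $P_\gamma(F)=0$ and $Q_x>0$. In coordinates and a unitary frame, the value of a solution at $p$ lies in $\cS$. In Definition~\ref{def:tame} we single out the \emph{tame} pairs, and we then prove that all pairs are tame in cases (a)--(c). So Theorem~\ref{thm:main} follows from the next statement, valid for all $n\geq 2$ and all $r$.

\begin{theorem}\label{thm:tame}
There is an open subset $\mathcal T\subset\cS_{n,r}$, containing all tame pairs, such that the conclusion of Theorem~\ref{thm:main} holds whenever the value of $(\gamma,h)$ at $p$ lies in $\mathcal T$.
\end{theorem}

We do not know whether $\mathcal T=\cS$ in the remaining cases with $3\leq n<4r^3$. Note also that the representative $\tilde\gamma$ is produced by the construction; we make no claim about prescribed representatives. On surfaces this is enough to treat the dHYM equation of a K\"ahler form $\omega$, for which $Z_X(E)=-\int_X\exp(-\I\omega)\ch(E)$ and $\gamma=-\mathrm{Im}\big(\overline{Z_X(E)}\exp(-\I\omega)\big)$.

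\begin{corollary}\label{cor:dHYM}
Let $E$ be a simple bundle of any rank on a compact K\"ahler surface $(X,\omega)$, with a $P$-positive dHYM metric. For all small $t>0$, the bundle $\pi^*E$ has a $P$-positive dHYM metric for some K\"ahler form in $\pi^*[\omega]-tD$ if and only if $\mathrm{Re}\,Z_X(E)>0$.
\end{corollary}

Let us explain the difficulty. A gluing construction in the style of \cite{AP,DS} needs a model solution on the blow-up of $\C^n$, asymptotic to the value at $p$. Here the model equation is a fully nonlinear system with no small parameter. We therefore first modify the solution on $X$, in a finite sequence of smaller and smaller balls, until the linear term of $P$ dominates at $p$. Only then do we blow up. The possible changes of the value at $p$ are the \emph{moves} of Section~\ref{sec:algebra}. They are inspired by Tartar's wave cone \cite{Ta}, and their realisation by Eshelby's computation of the field inside an inclusion \cite{Es}.

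\subsection{Other centres}

At the numerical level, the restriction to points is unnecessary.

\begin{theorem}\label{thm:num}
Let $\pi\colon\tilde X\to X$ be any birational morphism of smooth projective varieties, with exceptional locus $D$, and let $E$ be (strongly) uniformly $P_\delta$-positive. For every class close enough to $\pi^*[\gamma]$ with $\tilde P_{\tilde X}(\pi^*E)=0$, the bundle $\pi^*E$ is (strongly) $\tilde P_\delta$-positive, resp.\ uniformly so, if and only if the required inequalities hold, resp.\ hold uniformly, on the subvarieties of $D$. Classes for which they hold uniformly exist arbitrarily close to $\pi^*[\gamma]$.
\end{theorem}

Taking $D=\PP^{n-1}$ gives back Theorem~\ref{thm:DNST}.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} recalls the linearised equation and proves that condition (3) is necessary. Section~\ref{sec:algebra} is the linear algebra of tame pairs. The uniform estimates are in Section~\ref{sec:estimates}, and Theorem~\ref{thm:tame} is proved in Section~\ref{sec:gluing}. Section~\ref{sec:num} contains the proof of Theorem~\ref{thm:num}, and Section~\ref{sec:app} the applications.

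\section{Polynomial curvature equations}\label{sec:prelim}

\subsection{The linearisation}
For a Hermitian endomorphism $s$, let $\nabla_s$ be the Chern connection of $h$ and of the operator $\exp(-\pi s)\circ\bar\partial\circ\exp(\pi s)$. Up to isomorphism this amounts to changing the metric on the holomorphic bundle $E$. Write $\nabla=\partial+\bar\partial$. The normalised curvature of $\nabla_s$ is
\begin{equation}\label{eq:Fs}
F+\tfrac{\I}{2}(\partial\bar\partial-\bar\partial\partial)s+\Phi_1(s)(\nabla^2s)+\Phi_2(s)(\nabla s,\nabla s),
\end{equation}
where $\Phi_1,\Phi_2$ are universal analytic functions and $\Phi_1(0)=0$. The linearised operator is $Ls=P'_x\big(\frac\I2(\partial\bar\partial-\bar\partial\partial)s\big)$.

By the Bianchi identity, $P'_x$ commutes with $d_\nabla$. Moreover $\Tr(\alpha\wedge P'_x(\beta))=-\Tr(\beta\wedge P'_x(\alpha))$ for $1$-forms $\alpha,\beta$. Integrating by parts as in \cite{DMS,De}, we get
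\begin{equation}\label{eq:energy}
-\int\Tr(s'Ls)=\int\cQ(\nabla s,\nabla s'),
\end{equation}
where $\cQ$ is the symmetric form on Hermitian-valued $1$-forms with $\cQ(\alpha,\alpha)=Q_x(\alpha^{0,1})$. This holds whether or not $h$ is critical.

\subsection{Necessary conditions}
The first assertion below is due to Delloque \cite[Proposition 1]{De}, and the last to McCarthy (see \cite[\S1]{KS}).

\begin{lemma}\label{lem:nec}
Let $(\gamma,h)$ be a solution. Every holomorphic endomorphism of $E$ is parallel, $P_X(S)=0$ for every direct summand $S$, and $P_V(E)>0$ for every hypersurface $V$.
\end{lemma}

\begin{proof}
If $\bar\partial\varphi=0$, then $\bar\partial\partial\varphi$ is a multiple of $[F,\varphi]$, and $P'_x([F,\varphi])=[P_\gamma(F),\varphi]=0$. Thus
$$0=\int\Tr\big(\varphi^*P'_x(\bar\partial\partial\varphi)\big)=-\I\int Q_x(\bar\partial\varphi^*),$$
and $\varphi$ is parallel. If $\varphi$ is a projection onto $S$, Chern--Weil theory gives $P_X(S)=\int\Tr(\varphi P_\gamma(F))=0$. Finally, testing $Q_x$ on scalar $\xi$ shows that the $(n-1,n-1)$-part of $\gamma\wedge\Tr\exp F$ is a positive form.
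\end{proof}

Applied on $\tilde X$, this proves $(1)\Rightarrow(3)$ in Theorems~\ref{thm:main} and~\ref{thm:tame}. As $(2)\Rightarrow(1)$ is clear, only $(3)\Rightarrow(2)$ remains.

\section{Pointwise solutions}\label{sec:algebra}

In this section all forms have constant coefficients. Put $e_j=\I dz_j\wedge d\bar z_j$, $\omega_0=\sum e_j$ and $\Omega_0=\omega_0^{n-1}$. We identify top forms with numbers by means of $\vol=e_1\wedge\dots\wedge e_n$, and write $\hat e_j$ for this product with $e_j$ omitted.

\subsection{Moves}
Let $e=\I\alpha\wedge\bar\alpha$ for a non-zero $(1,0)$-form $\alpha$, and let $\sigma\in\bigoplus_k\Lambda^{k,k}_\R$. For $x\in\cS$ and $0\neq A\in\Herm_r$ we have $\Tr(AP'_x(eA))=Q_x(\bar\alpha A)>0$. So there is a unique Hermitian $A$ with
\begin{equation}\label{eq:move}
P'_x(eA)=-P_{e\wedge\sigma}(F).
\end{equation}
Set $V_{e,\sigma}(x)=(e\wedge\sigma,eA)$, which depends smoothly on $x$. Since $e\wedge e=0$, along the line $x+tV_{e,\sigma}(x)$ the equation remains satisfied, $V_{e,\sigma}$ is constant, and $Q$ is affine in $t$.

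If $x+V_{e,\sigma}(x)$ lies in $\cS$, then so does the segment joining it to $x$, and we say that it is obtained from $x$ by a \emph{move} along $e$. For instance, the \emph{translation} $(\gamma,F)\mapsto(\gamma\wedge\exp(-f),F+f\,\Id)$ by $f\in\Lambda^{1,1}_\R$ is a composition of moves.

\begin{definition}\label{def:tame}
Let $[x]\subset\cS$ be the class of $x$ for the equivalence relation generated by moves, by the actions of $\mathrm{GL}_n(\C)$ and $\mathrm U(r)$, and by multiplication of $\gamma$ by positive constants. We call $x$ \emph{tame} if the closure of $[x]$ contains $x_*=(\Omega_0,0)$.
\end{definition}

A chain of moves defined at $y$ is defined and continuous near $y$. Hence, if $y\in\cS$ lies in the closure of $[x]$, so does all of $[y]$; in particular $x$ is tame if $y$ is.

A pair with $\gamma=\gamma_0+\gamma_1$ is tame. Indeed we may assume $\gamma_1=\Omega_0$, and the pair is then equivalent to $(t\gamma_0+\Omega_0,tF)$ for all $t>0$. More generally:

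\begin{lemma}\label{lem:crit}
Let $W\subset\Lambda^{1,1}_\R$ be a subspace of dimension at most $n^2-2$ containing no positive definite form. If $x=(\gamma,F)\in\cS$ and the trace-free part of $F$ lies in $W\otimes\Herm_r$, then $x$ is tame. In particular all pairs of rank one are tame.
\end{lemma}

\begin{proof}
By separation of convex sets, some non-zero semipositive $(n-1,n-1)$-form $\Omega$ annihilates $W$. The annihilator has dimension at least $2$, so we may take $\Omega$ degenerate. In suitable coordinates $\Omega=\sum c_j\hat e_j$, with $c_j\geq0$, $c_1=1$ and $c_n=0$. Also $\Omega\wedge F=c\,\Id$ for a real number $c$.

For $T>0$, adding $T(\Omega-c\,\vol)$ to $\gamma$ is a move along $e_n$ with $A=0$. Next add $T\Omega'$, where $\Omega'=\sum_{j\geq2}\hat e_j$ is divisible by $e_1$. Equation \eqref{eq:move} becomes $P'_x(e_1A)+TA=-T\Omega'\wedge F$, so $A$ converges as $T\to\infty$. The new form $Q$ is $T(\Omega+\Omega')\wedge\I\Tr(\xi^*\wedge\xi)+O(|\xi|^2)$. It is positive for large $T$, so this second step is a move. After dividing $\gamma$ by $T$, the resulting pairs converge to a pair in $\cS$ whose polynomial is linear.
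\end{proof}

\subsection{Surfaces and threefolds}

\begin{proposition}\label{prop:quad}
If $n=2$, or if $n=3$ and $\gamma_3=0$, then $x=(\gamma,F)\in\cS$ is tame.
\end{proposition}

\begin{proof}
For $n=2$ we may assume $\gamma_2\neq0$. For $n=3$, small moves make the $(1,1)$-form $\gamma_2$ non-degenerate, hence definite on some plane. The involution $(\gamma_j,F)\mapsto((-1)^{j-1}\gamma_j,-F)$ preserves $\cS$ and tameness. So we may suppose that $\gamma_2$ restricts on $H=\{z_1=0\}$ to $\Gamma$, where $\Gamma=1$ if $n=2$ and $\Gamma=e_2+e_3$ if $n=3$. After a translation, $\gamma_1|_H=0$.

Let $\Phi=F|_H$, and let $C\in\Herm_r$ be the sum of the coefficients of $e_2,\dots,e_n$ in $\Phi$. Then $P'_x(e_1A)=\frac12(CA+AC)$, so $C>0$. For $T>0$ the pair
$$(\gamma-T\,\vol,\ F+Te_1C^{-1})$$
solves the equation. Its form $Q$ exceeds $Q_x$ by $\frac T2\sum_{j\geq2}\Tr\big(\xi_j^*(C^{-1}\xi_j+\xi_jC^{-1})\big)\geq0$, where $\xi=\sum\xi_jd\bar z_j$. It is therefore obtained by a move. Pull it back by $z_1\mapsto T^{-1/2}z_1$ and let $T\to\infty$. The limit is
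$$y(\Phi)=(\Gamma-\vol,\ \Phi+e_1C^{-1}).$$
It lies in $\cS$, because
$$2Q_{y(\Phi)}(\xi)=\Tr\big(\xi_1^*(C\xi_1+\xi_1C)\big)+\sum_{j\geq2}\Tr\big(\xi_j^*(C^{-1}\xi_j+\xi_jC^{-1})\big).$$

Now repeat the construction for $y(\Phi)$, in the coordinates $(z_1-z_2,z_2,\dots,z_n)$. This produces $y(\Phi+e_2C^{-1})$. A diagonal change of coordinates and a rescaling of $\gamma$ show that $y(\Psi)$ and $y(\Psi/2)$ are always equivalent. Hence the closure of $[x]$ contains all the pairs $y(\Phi_m)$, where $\Phi_0=\Phi$ and
$$\Phi_{m+1}=\tfrac12(\Phi_m+e_2C_m^{-1}),\qquad C_{m+1}=\tfrac12(C_m+C_m^{-1}).$$
The second recursion is Newton's method for the square root of the identity. So $C_m\to\Id$ and $\Phi_m\to e_2\Id$. The pair $y(e_2\Id)$ has scalar curvature form, and is tame by Lemma~\ref{lem:crit}.
\end{proof}

\begin{proposition}\label{prop:32}
Every pair in $\cS_{3,2}$ is tame.
\end{proposition}

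\begin{proof}
After a translation, $F=\sum_{k=1}^3F^k\mathsf s_k$ in terms of the Pauli matrices. Then $F\wedge F=\varpi\,\Id$ with $\varpi=\sum_k(F^k)^2$. The trace-free part of the equation says that $\Omega=\gamma_1+\frac16\gamma_3\varpi$ annihilates each $F^k$. For a unit vector $a\in\R^3$, put $F^a=\sum a_kF^k$ and $A=\sum a_k\mathsf s_k$. Using $A^2=\Id$ and $AFA=2F^aA-F$, we find
$$Q_x(\bar\alpha A)=2\,\I\alpha\wedge\bar\alpha\wedge\big(\Omega+\tfrac13\gamma_3(F^a)^2\big).$$
Suppose that the span $W$ of the $F^k$ contains a positive definite form $\omega$. Since $\omega\wedge\Omega=0$, we get $\gamma_3\,\omega\wedge(F^a)^2>0$ for every $a$. Taking $F^a$ proportional to $\omega$ gives $\gamma_3>0$. Taking $a$ with $\omega^2\wedge F^a=0$ then contradicts the Hodge--Riemann inequality $\omega\wedge(F^a)^2\leq0$. So Lemma~\ref{lem:crit} applies.
\end{proof}

\subsection{High dimensions}
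Assume $r\geq2$. When $n$ is large, wedge products can imitate arbitrary polynomials. A real polynomial $\sfp$ on the vector space $\Lambda^{1,1}_\R$ extends to matrix-valued forms by symmetrising all products. Put
$$Q_{\sfp,F}\Big(\sum\xi_jd\bar z_j\Big)=\sum_{i,j}\Tr\big(\xi_i^*\,d\sfp_F(\I dz_i\wedge d\bar z_j\otimes\xi_j)\big).$$
For $\sfp=P_\gamma$ these definitions agree with the previous ones.

Fix a subspace $U\subset\Herm_r$ with basis $M_1,\dots,M_d$, and let $F=\sum F^kM_k$. Borrowing a term from \cite{AH}, we call \emph{strength} of $F$ the least rank of $\sum c_kF^k$, for $c\in\C^d\setminus\{0\}$, as a bilinear form on $\C^n\times\overline{\C^n}$. Restriction to a hyperplane lowers the strength by at most $2$. Adding $eA$ with $A\in U$ lowers it by at most $1$.

\begin{lemma}\label{lem:free}
Let $F$ have strength at least $(4r-3)d$. For every $\sfp$ there is $\gamma$, with $\gamma_j=0$ for $j\geq2r$, such that $P_\gamma(F)=\sfp(F)$ and $Q_{(\gamma,F)}=Q_{\sfp,F}$.
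\end{lemma}

\begin{proof}
Write $\sfp$ as a sum of terms $q\circ l$, with $l$ a real linear form and $q$ a polynomial in one variable. Reducing $q$ modulo the square of the characteristic polynomial of $l(F)$ changes neither $\sfp(F)$ nor $d\sfp_F$. So we may assume $\deg\sfp\leq2r-1$.

Let $W$ be the real span of the $F^k$. Both $\sfp(F)$ and $d\sfp_F$ vanish if $\sfp$ vanishes to second order along $W$. The degree $j$ part of $\sfp$ is a linear form on $S^j\Lambda^{1,1}_\R$, and so only its restriction to $\Lambda^{1,1}_\R\cdot S^{j-1}W$ matters. On the other hand, $\gamma_j$ is an arbitrary linear form on $\Lambda^{j,j}_\R$. It therefore suffices to show that the wedge product is injective on $\Lambda^{1,1}_\R\cdot S^{j-1}W$ for $2\leq j\leq2r-1$.

For $y=(v,v')\in\C^n\times\overline{\C^n}$ put $t(y)=(F^k(v,v'))_k\in\C^d$. Call $y_1,y_2$ orthogonal if $F^k(v_1,v_2')=F^k(v_2,v_1')=0$ for all $k$. Given at most $2r-2$ pairs, there is a pair $y$ orthogonal to all of them with any prescribed $t(y)$. Indeed, orthogonality confines $v$ and $v'$ to subspaces of codimension at most $(2r-2)d$, on which each $\sum c_kF^k$ still has rank at least $d$. The left kernels have codimension at least $d$ and are parametrised by $\PP^{d-1}$, so some $v$ avoids them all. The forms $F^k(v,\cdot)$ are then independent, and we can solve for $v'$.

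Let $\Theta=\sum_{|a|=j-1}f_a\cdot F^a$, in multi-index notation, have zero wedge product. Evaluate this product on mutually orthogonal pairs $y_1,\dots,y_j$. A non-trivial permutation moves at least two indices, so only diagonal terms survive:
\begin{equation}\label{eq:polar}
\sum_{i}\sum_af_a(y_i)\,m_a\big(t(y_1),\dots,\widehat{t(y_i)},\dots,t(y_j)\big)=0,
\end{equation}
where $m_a$ is the polarisation of the monomial $t^a$. Take $t(y_1)=0$ and let all the other $t(y_i)$ equal an arbitrary $t$. We obtain $f_a(y)=0$ whenever $t(y)=0$.

Now let $y_i$ be mutually orthogonal with $\sum t(y_i)=0$. Apply the last conclusion to $\sum\pm y_i$ and average over the signs, to get $\sum f_a(y_i)=0$. The case of two pairs shows that $f_a(y)$ depends only on $t(y)$, since any two pairs are orthogonal to a common third. The case of three pairs shows that this dependence is additive. It is also homogeneous, so $f_a\in W$. Thus $\Theta\in S^jW$, and \eqref{eq:polar} with all $t(y_i)$ equal gives $\Theta=0$.
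\end{proof}

\begin{proposition}\label{prop:high}
If $n\geq4r^3$, every $x\in\cS_{n,r}$ is tame.
\end{proposition}

\begin{proof}
Write $F(v)=-\I F(v,\bar v)\in\Herm_r$.

\emph{Step 1: reaching high strength.} For $y=(\gamma,F)\in[x]$ and $H=\ker\alpha$, let $U_H(y)$ be the space of all $P_{e\wedge\sigma}(F)$. It contains $F(v)$ for every $v\in H$. The solutions $A$ of \eqref{eq:move}, as $\sigma$ varies, form a space $J_H(y)$ of the same dimension. Choose $y$ and $\alpha$ so that this dimension $d$ is maximal. Then $1\leq d\leq r^2$, and the dimension remains $d$ for nearby $y\in[x]$ and nearby $\alpha$.

Take independent forms $\alpha_1,\dots,\alpha_d$ near $\alpha$, and vectors with $\alpha_i(v_l)=\delta_{il}$. A small move along $\I\alpha_i\wedge\bar\alpha_i$ adds to $F(v_i)$ any small element of a $d$-dimensional space, and fixes the other $F(v_l)$. After $d$ such moves, $F(v_1),\dots,F(v_d)$ are independent. Let $U$ be their span, and $V_0$ the span of the $v_i$.

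Consider any pair in $[x]$ with this restriction $F|_{V_0}$. By maximality, $U_H=U$ for every hyperplane $H\supset V_0$. These hyperplanes cover $\C^n$, so $F\in\Lambda^{1,1}_\R\otimes U$. Moves with $H\supset V_0$ do not change $F|_{V_0}$. Hence $J_H\subset U$, and so $J_H=U$. We can thus add to $F$ any small element of $\Lambda^{1,1}_\R(\C^n/V_0)\otimes U$, and make $F$ generic on a complement of $V_0$.

In dimension $n-d$, having strength at least $n-2d+1$ is a Zariski open condition. It is satisfied by $F^k=\sum_l l^{k-1}e_l$. As $n-(4r-1)d+1\geq r^2+1\geq5$, we may assume that $x=(\gamma,F)$ with $F$ of strength at least $(4r-3)d+5$.

\emph{Step 2: changing $\gamma$ alone.} Let $F'\in\Lambda^{1,1}_\R\otimes U$ have strength at least $(4r-3)d+4$. Let $\mathcal C(F')$ be the set of $(\gamma',F')\in\cS$ with $\gamma'_n=\gamma_n$. It is convex, and open in an affine space. We claim that it lies in a single class.

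Let $\hat U$ be the span of $\Id$ and of the symmetrised products of elements of $U$. Apply Lemma~\ref{lem:free} on a subspace of codimension two. It shows that whenever $e\wedge e'\neq0$, every element of $\hat U$ has the form $P_{e\wedge e'\wedge\tau}(F')$. A direction $\dot\gamma$ of our affine space can be written $\sum e^{(i)}\wedge\sigma_i$. The matrices $B_i=P_{e^{(i)}\wedge\sigma_i}(F')$ lie in $\hat U$ and sum to zero. Choose a generic $e$, and $\tau_i$ with $P_{e\wedge e^{(i)}\wedge\tau_i}(F')=B_i$. Then
$$\dot\gamma=\sum e^{(i)}\wedge(\sigma_i-e\wedge\tau_i)+e\wedge\sum e^{(i)}\wedge\tau_i$$
is a sum of directions of moves with $A=0$. This proves the claim.

Moreover $P'_y(eA)\in\hat U$ for $y\in\mathcal C(F')$ and $A\in U$. So for small $A\in U$, a move takes $y$ into $\mathcal C(F'+eA)$.

\emph{Step 3: changing $F$.} As in Lemma~\ref{lem:free}, choose $v$ with the forms $F^k(v,\cdot)$ independent. They remain so on a generic hyperplane. We may take this hyperplane to be $\{z_1=0\}$, with $v=\partial/\partial z_1$. For $t\geq0$ put
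$$T_t(f)=f+tf(v)e_1,\qquad F_t=T_t^{-1}F=F-\tfrac{t}{1+t}\,e_1F(v),\qquad\sfp_t=P_\gamma\circ T_t.$$
Then $\sfp_t(F_t)=0$ and $Q_{\sfp_t,F_t}(\xi)=Q_x(\xi)+tQ_x(\xi_1d\bar z_1)$, which is positive definite. Applying Lemma~\ref{lem:free} to $f\mapsto\sfp_t(f)-\gamma_nf^n/n!$, we see that $\mathcal C(F_t)$ is non-empty. By Step 2 its class is locally constant in $t$, so it is $[x]$ for all $t$.

A non-trivial real combination of the components of $\lim_{t\to\infty}F_t$ has zero first diagonal entry and non-zero first row. It is therefore indefinite. By compactness the same holds for $F_t$ when $t$ is large. Since $d\leq n^2-2$, Lemma~\ref{lem:crit} concludes the proof.
\end{proof}

\section{Uniform estimates near a point}\label{sec:estimates}

\subsection{Geometric set-up}
Fix a solution on $X$, with connection $\nabla^h$. Let $\cB$ be the bundle of Hermitian endomorphisms commuting with $H^0(\End E)$. By Lemma~\ref{lem:nec}, $\cB$ is parallel and the curvature takes values in it. The parallel sections of $\cB$ form a space $\mathfrak z$ spanned by projections onto direct summands. They commute with all sections of $\cB$.

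Fix coordinates $z$ centred at $p$, a Hermitian metric $g_X$ on $X$ that is Euclidean near $p$, and a unitary frame near $p$ in which $\cB$ is constant. We work on two kinds of manifold $M$.
\begin{itemize}
\item For small $\rho>0$, $M$ is $X$ or $\tilde X$. We use the coordinates $\zeta=z/\rho$ and the metric $\rho^{-2}g_X$. We multiply curvature forms by $\rho^{-2}$, and each $\gamma_j$ by $\rho^{-2(n-j)}$. This preserves the equation and positivity, and the coefficients in $\zeta$ of the new forms are the coefficients in $z$ of the old ones.
\item For $\rho=0$, $M$ is $\C^n$ or its blow-up $\tilde\C^n$ at the origin. Here $\cB$ is the Hermitian part of any unital $*$-algebra of $r\times r$ matrices, and $\nabla^h=d$.
\end{itemize}

If $M$ is not a blow-up, let $g$ be the metric above, and put $N=\emptyset$ and $w=1$. On the blow-ups we insert a long neck, which will allow $\varepsilon_1$ to be much smaller than the other $\varepsilon_j$. Let $\chi$ be a cut-off function equal to $1$ on $N=\{|\zeta|\leq1\}$ and to $0$ for $|\zeta|\geq2$. For $\lambda\in(0,1]$ put
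$$u=\log|\zeta|^2,\qquad\theta=\ddb(\chi u),\qquad\ell^2=\lambda^2+|\zeta|^2,\qquad w=\chi\ell^{2b}+1-\chi.$$
The exponent $b\in(0,\frac16]$ depends only on $n$ and is chosen in the proof of Lemma~\ref{lem:linear}. The form $\theta$ extends smoothly across $D$, with class $-2\pi D$.

Let $\omega_0=\ddb|\zeta|^2$. Let $g$ have fundamental form $\omega_g=\ddb u+\ell^{-2}\omega_0$ on $N$, joined by means of $\chi$ to the previous metric. Then $N$ is uniformly equivalent to a cylinder $\{\log\lambda^2\leq u\leq0\}$ over $S^{2n-1}$, closed by a fixed cap. Rescaling $\zeta$ by the local value of $\ell$ gives charts of unit size and bounded overlap, in which $g$, $g^{-1}$ and $d\log w$ are bounded with all derivatives. On $N$, the pullback of a smooth form of positive degree on the $\zeta$-ball is $O(\ell)=O(w^3)$ with all derivatives. The weight $w$ decays exponentially along the cylinder. \emph{All constants below are independent of $\rho$ and $\lambda$.}

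For a small fixed $c>0$, define the closed forms
\begin{equation}\label{eq:beta}
\beta_\lambda=c\big(\ddb(\chi\ell^{2b})\wedge\theta^{n-2}+b\lambda^{2b}\theta^{n-1}\big),\qquad\Omega_\lambda=\Omega_0+\beta_\lambda.
\end{equation}
We choose $c$ so that $\Omega_\lambda\geq\frac12\Omega_0$ outside $N$. On $N\setminus D$, put $\vartheta=\I\partial u\wedge\bar\partial u$ and $\nu=|\zeta|^2/\ell^2$. Then $\omega_g=(1+\nu)\theta+\nu\vartheta$ and $\Omega_\lambda=a_1\theta^{n-1}+a_2\,\vartheta\wedge\theta^{n-2}$, where
$$a_1=|\zeta|^{2n-2}+cbw\big(\nu+(1-\nu)^b\big),\qquad a_2=(n-1)|\zeta|^{2n-2}+cbw\nu(1-\nu+b\nu).$$
It follows that
\begin{equation}\label{eq:compare}
C^{-1}w\,\omega_g^{n-1}\leq\Omega_\lambda\leq Cw\,\omega_g^{n-1},\qquad\text{and}\qquad a_2\geq\tfrac b4a_1\ \text{ for }\lambda\leq|\zeta|\leq1.
\end{equation}
We write $Q_\lambda(\xi)=\Omega_\lambda\wedge\I\Tr(\xi^*\wedge\xi)$.

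We shall need a Hardy inequality. For $\log\lambda^2\leq t\leq0$, let $\bar f_t$ be the mean of a function $f$ on the sphere $\{u=t\}$. Then
\begin{equation}\label{eq:hardy}
\int_{u\leq t}w|f-\bar f_t|^2\leq C\int_{u\leq t}w|df|^2.
\end{equation}
To see this, cut $\{u\leq t\}$ into consecutive pieces of about unit length, starting from the boundary. Let $d_j$ be the $L^2$ norm of $df$ on the $j$th piece. By the Poincar\'e and trace inequalities, the norm of $f-\bar f_t$ on that piece is at most $C\sum_{i\leq j}d_i$. There $w$ is comparable to $\exp(b(t-j))$, and Young's inequality for convolutions gives \eqref{eq:hardy}.

\subsection{The linear theory}
Identify top forms with functions using $g$. Let $q=\frac{2n}{n-1}$ and $q'=\frac{2n}{n+1}$. For sections of $\cB$ and $k>n$, set
\begin{align*}
\|s\|_{\cX^k}&=\|s\|_{L^q(M\setminus N)}+\|w^{-1}\nabla^hs\|_{H^{k+1}(M)},\\
\|f\|_{\cY^k}&=\|f\|_{L^{q'}(M\setminus N)}+\|w^{-2}f\|_{H^k(M)}.
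\end{align*}
By Sobolev embedding and integration along the cylinder, $\|s\|_{\cX^k}$ controls the suprema of $|s|$, $w^{-1}|\nabla^hs|$ and $w^{-1}|(\nabla^h)^2s|$. Put $m=2n+4$. We take $k=m$ if $\rho=0$, and $k=n+1$ if $\rho>0$.

A \emph{background} is a triple $(\gamma,\nabla,F)$ on $M$ with $\gamma$ closed. If $\rho=0$, we ask that $\nabla=d$ and that $F$ be a constant form with values in $\cB$. If $\rho>0$, we ask that $\nabla=(\nabla^h)_{\rho^2\psi}$ for a smooth section $\psi$ of $\cB$, and that $F$ be its rescaled curvature. The background is \emph{$\Lambda$-bounded} if:
\begin{enumerate}
\item[(B1)] $w^{-1}F$, $w^{-1}\gamma_1$ and $\gamma_2,\dots,\gamma_n$ have $C^{k+1}$ norm at most $\Lambda$;
\item[(B2)] $Q(\xi)\geq\Lambda^{-1}w|\xi|^2$ on $M$, and $\frac12Q_\lambda\leq Q\leq2Q_\lambda$ on $N$;
\item[(B3)] $\|\psi\|_{\cX^m}\leq\Lambda$, if $\rho>0$.
\end{enumerate}
In the next two lemmas, the constants and the smallness of $\rho$ depend on $\Lambda$. If $\rho>0$ they also depend on the data fixed on $X$.

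\begin{lemma}\label{lem:linear}
Consider a $\Lambda$-bounded background with $\rho$ small. Let $f\in\cY^k$ be $L^2$-orthogonal to $\mathfrak z$ if $\rho>0$, and arbitrary if $\rho=0$. Then $Ls=f$ has a solution $s=Gf$, linear in $f$, with $\|s\|_{\cX^k}\leq C\|f\|_{\cY^k}$.
\end{lemma}

\begin{proof}
Use the frame at $p$, together with finitely many other fixed unitary frames if $\rho>0$. By (B3), the connection forms $a$ of $\nabla$ are $O(\rho)$ in $C^{k+2}$, and $w^{-1}a$ is $O(\rho)$ in $H^m(\{|\zeta|\leq2\})$. Also $\nabla-\nabla^h$ is $O(\rho^2)$ in $L^{2n}$.

\emph{Step 1: the energy estimate.} If $\rho>0$, normalise sections to be orthogonal to $\mathfrak z$ over a fixed ball of $X$ away from $p$. If $\rho=0$, work in the completion of the compactly supported sections. We claim that
\begin{equation}\label{eq:sob}
\|s\|_{L^q(M\setminus N)}+\|w^{1/2}s\|_{L^2(N)}\leq C\|w^{1/2}\nabla s\|_{L^2(M)}.
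\end{equation}
On $X$ or $\C^n$, with $\nabla^h$ in place of $\nabla$, this is the Poincar\'e--Sobolev inequality, which is scale invariant. On a blow-up, extend $s$ from $\{1\leq|\zeta|\leq2\}$ to the unit ball by a fixed extension operator preserving constants, and apply the same inequality. The connection terms are $O(\rho)\|s\|_{L^q(M\setminus N)}$ and are absorbed. This bounds the first term. The second is bounded by applying \eqref{eq:hardy} to $|s|$ with $t=0$, and the trace inequality on $\{1\leq|\zeta|\leq2\}$.

By \eqref{eq:energy}, (B2) and \eqref{eq:sob}, the Lax--Milgram theorem gives a solution with
$$\|s\|_{L^q(M\setminus N)}+\|w^{1/2}\nabla s\|_{L^2}\leq C\|f\|_{\cY^k}.$$
It lies in $H^{k+2}_{\mathrm{loc}}$ by elliptic regularity.

\emph{Step 2: decay along the neck.} We use a differential inequality for the energy, as in Toupin's proof of Saint-Venant's principle \cite{To}. In each frame write $L=L_0+L_1$, where $L_0$ is the divergence form operator associated with $\cQ(ds,ds')$. By (B1), $w^{-1}\cQ$ is bounded in $C^{k+1}$. Every term of $L_1$ contains $a$ or its derivative. So $f_0=L_0s$ satisfies
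\begin{equation}\label{eq:f0}
\|w^{-2}f_0\|_{H^k(N)}\leq C\|f\|_{\cY^k}+C\rho\|s\|_{\cX^k}.
\end{equation}
The last term is finite if $\rho>0$, since $M$ is compact, and it is absent if $\rho=0$.

For $t_0=\log\lambda^2\leq t\leq0$, put
$$\cE(t)=\int_{u\leq t}\cQ(ds,ds),\qquad\mathcal F(t)=\int_{u\leq t}w^{-1}|f_0|^2.$$
Pair the equation $L_0s=f_0$ with $s-\bar s_t$ over $\{u\leq t\}$. By \eqref{eq:hardy}, the term containing $f_0$ is at most $C\cE^{1/2}\mathcal F^{1/2}$.

For the boundary term we use the round metric on $\{u=t\}$, and write $C_n$ for constants depending only on $n$. By (B2) and the Cauchy--Schwarz inequality for $\cQ$, the square of this term is at most $C_n\cE'(t)\,a_1\int_{u=t}|s-\bar s_t|^2$. The Poincar\'e inequality on the sphere, (B2) and the second part of \eqref{eq:compare} give
$$a_1\int_{u=t}|s-\bar s_t|^2\leq C_nb^{-1}\cE'(t).$$
Therefore
$$\cE(t)\leq C_nb^{-1/2}\cE'(t)+C\mathcal F(t).$$
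Let $J=\exp(-3bt_0)\cE(t_0)+\int_{t_0}^0\exp(-3bt)\cE'(t)\,dt$, which is comparable to $\int_Nw^{-2}|ds|^2$. Integration by parts and Fubini's theorem give
$$J=\cE(0)+3b\int_{t_0}^0\exp(-3bt)\cE(t)\,dt\leq\cE(0)+3C_n\sqrt b\,J+C\int_Nw^{-4}|f_0|^2.$$
We fix $b$ so that $3C_n\sqrt b\leq\frac12$. With Step 1 and \eqref{eq:f0}, we obtain
$$\|w^{-1}ds\|_{L^2(N)}\leq C\|f\|_{\cY^k}+C\rho\|s\|_{\cX^k}.$$

\emph{Step 3: higher derivatives.} In each unit chart, $w^{-1}L_0$ is uniformly strongly elliptic and kills constants. The interior estimate, applied to $s$ minus its mean on concentric balls $B\Subset B'$, gives
$$\|w^{-1}ds\|_{H^{k+1}(B)}\leq C\|w^{-2}L_0s\|_{H^k(B')}+C\|w^{-1}ds\|_{L^2(B')}.$$
Sum the squares over the charts. Steps 1 and 2 and the bounds on $a$ yield
$$\|s\|_{\cX^k}\leq C\|f\|_{\cY^k}+C\rho\|s\|_{\cX^k}+C\rho\|s\|_{L^2(M\setminus N)},$$
where the last two terms are absent if $\rho=0$. If $\rho>0$, then $M\setminus N$ has volume $O(\rho^{-2n})$. By H\"older's inequality, the last term is at most $C\|s\|_{L^q(M\setminus N)}$, which was bounded in Step 1. The middle term is absorbed.
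\end{proof}

\subsection{Correcting approximate solutions}
Let $F_s$ be the rescaled curvature of $\nabla_{\rho^2s}$ if $\rho>0$, and let $F_s=F+\ddb s$ if $\rho=0$.

\begin{lemma}\label{lem:correct}
Consider a $\Lambda$-bounded background with $\rho$ and $\|P_\gamma(F)\|_{\cY^k}$ small. If $\rho>0$, assume that $P_M(S)=0$ for (the pullback of) each direct summand $S$ of $E$. Then there is a smooth $s$ with $P_\gamma(F_s)=0$ and $\|s\|_{\cX^k}\leq C\|P_\gamma(F)\|_{\cY^k}$. The form $Q$ changes by at most $Cw\|s\|_{\cX^k}$, and so remains positive.
\end{lemma}

\begin{proof}
Write $P_\gamma(F_s)=P_\gamma(F)+Ls+\cR(s)$. By \eqref{eq:Fs}, each term of $\cR(s)$ contains at least two of the factors $s,\nabla s,\nabla^2s$, one of them differentiated. It also contains at least two of the factors $\gamma_1,F,\nabla s,\nabla^2s$, each of which carries a weight $w$. Now $H^k$ is an algebra, and outside $N$ we have $L^q\cap L^\infty\subset L^{2n}$ and $L^2\cdot L^{2n}\subset L^{q'}$. Hence, on the unit ball of $\cX^k$,
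$$\|\cR(s)-\cR(s')\|_{\cY^k}\leq C\big(\|s\|_{\cX^k}+\|s'\|_{\cX^k}\big)\|s-s'\|_{\cX^k}.$$
If $\rho>0$, the projections in $\mathfrak z$ are parallel for all the connections involved. By Chern--Weil theory and \eqref{eq:energy}, $P_\gamma(F)+\cR(s)=P_\gamma(F_s)-Ls$ is then orthogonal to $\mathfrak z$.

So $s\mapsto-G(P_\gamma(F)+\cR(s))$ is well defined, and it is a contraction of a ball of radius $C\|P_\gamma(F)\|_{\cY^k}$. Its fixed point solves the equation. The change in $Q$ is at most $C|F_s-F|\leq Cw\|s\|_{\cX^k}$. Finally $s$ is a $C^{2,\alpha}$ solution of an elliptic system with smooth coefficients, so it is smooth.
\end{proof}

\section{\texorpdfstring{$P$}{P}-critical metrics and blow-ups}\label{sec:gluing}

\subsection{Two kinds of model}
Let $x=(\gamma,F)\in\cS$. We apply Lemma~\ref{lem:correct} with $\rho=0$ to backgrounds $(\gamma+\beta,d,F)$, where $\beta$ is closed and compactly supported, using the algebra generated by the coefficients of $F$. The result is a function $\psi\in\cX^m$ with
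$$P_{\gamma+\beta}(F+\ddb\psi)=0$$
and $Q\geq C^{-1}w$. We call $(\beta,\psi)$ a \emph{model} for $x$.

\emph{Type I.} Take $M=\C^n$ and $\beta=\tau\,\ddb\phi\wedge\sigma$, where $\phi\in C_c^\infty(\C^n,\R)$ and the constant form $\sigma$ are fixed. The error $P_\beta(F)$ is $O(\tau)$. So for small $\tau>0$ the model exists and $\|\psi\|_{\cX^m}\leq C\tau$, uniformly for $x$ in a compact subset of $\cS$.

\emph{Type II.} Take $M=\tilde\C^n$ and $\beta=\beta_\lambda$. Since $\beta_\lambda=O(w)$ with all derivatives, the error $\beta_\lambda\wedge F$ has $\cY^m$ norm at most $C|F|$. Moreover $Q$ differs from $Q_\lambda$ by at most $C|x-x_*|w$. By \eqref{eq:compare}, there is an open neighbourhood $\mathcal U$ of $x_*$ in $\cS$ such that the model exists for all $x\in\mathcal U$ and all $\lambda\in(0,1]$, with $\|\psi\|_{\cX^m}\leq1$ and $\frac23Q_\lambda\leq Q\leq\frac32Q_\lambda$.

We can now define the set in Theorem~\ref{thm:tame}:
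$$\mathcal T=\{x\in\cS:\ [x]\cap\mathcal U\neq\emptyset\}.$$
It is open and contains all tame pairs.

\begin{lemma}\label{lem:glue}
Let $(\gamma,h)$ be a solution with value $x$ at $p$, and denote its rescaled forms by $(\hat\gamma,\hat F)$. Let $(\beta,\psi)$ be a model for $x$. There is $\Lambda$ with the following property. For every $\epsilon>0$ and all small enough $\rho$, there is a $\Lambda$-bounded background $(\hat\gamma+\beta,\nabla,F^\sharp)$, on $X$ for type I and on $\tilde X$ for type II, such that:
\begin{enumerate}
\item $\|P_{\hat\gamma+\beta}(F^\sharp)\|_{\cY^k}\leq\epsilon$;
\item it equals $(\hat\gamma,\nabla^h,\hat F)$ outside $\{|z|\leq\epsilon\}$;
\item on $\{|\zeta|\leq1\}$, the forms $\hat\gamma+\beta$, $F^\sharp$ and $Q$ are within $\epsilon w$ of those of the model.
\end{enumerate}
For type II, neither $\Lambda$ nor the smallness of $\rho$ depends on $\lambda$.
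\end{lemma}

\begin{proof}
Consider the annuli $A_R=\{R\leq|\zeta|\leq2R\}$ beyond the support of $\beta$, with $R$ a power of $4$. They are disjoint. Given $\epsilon'>0$, one of the first $J(\epsilon')$ of them therefore has $\|\psi\|_{\cX^m(A_R)}\leq\epsilon'$, where $J(\epsilon')$ is independent of $\lambda$.

Put $\chi_R=\chi(\cdot/R)$ and $\psi_R=\chi_R\psi$. H\"older's inequality gives $R^{-1}\|\psi\|_{L^2(A_R)}\leq C\epsilon'$, so $\|\psi_R\|_{\cX^m(A_R)}\leq C\epsilon'$. The function $\psi_R$ solves the model equation outside $A_R$. On $A_R$ the error is
$$[L,\chi_R]\psi+\cR(\psi_R)-\chi_R\cR(\psi),$$
where $L$ and $\cR$ are formed at the constant pair $x$. Again by H\"older's inequality,
$$R^{-1}\|d\psi\|_{L^{q'}(A_R)}+R^{-2}\|\psi\|_{L^{q'}(A_R)}\leq C\epsilon'.$$
So this error is at most $C\epsilon'$ in $\cY^m$, with $C$ independent of $R$. For small $\epsilon'$ the lower bound on $Q$ survives.

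The function $\psi_R$ takes values in $\cB_p$. Using the fixed frame, view it as a section of $\cB$, and put $\nabla=(\nabla^h)_{\rho^2\psi_R}$. On $\{|\zeta|\leq2R\}$, the forms $\hat\gamma-\gamma(p)$ and $\hat F-F(p)$ and the connection form of $\nabla^h$ are pulled back from forms of positive degree whose coefficients are $O(\rho)$. They are therefore $O(\rho w^3)$ with all derivatives. By \eqref{eq:Fs},
$$\big\|w^{-1}\big(F^\sharp-F(p)-\ddb\psi_R\big)\big\|_{H^m(\{|\zeta|\leq2R\})}\leq C_R\,\rho.$$
Each term of $P$ other than $\gamma_0$ has at least two factors of weight $w$. Hence the error changes by at most $C_R\rho$ in $\cY^k$, and $Q$ changes by at most $C_R\rho w$. Elsewhere we have the exact solution $(\hat\gamma,\hat F)$.

Choose $\epsilon'$ first and then $\rho$. Conditions (B1)--(B3) hold with $\Lambda$ determined by the bounds for the model and for $(\gamma,h)$.
\end{proof}

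\subsection{Realising the moves}
Fix a solution $(\gamma,h)$ with value $x$ at $p$, and let $O$ and $\kappa$ be as in Theorem~\ref{thm:main}. Consider the solutions $(\gamma',h')$ on $E$ such that
$$[\gamma']=[\gamma],\qquad\gamma'=\gamma\ \text{ outside }O,\qquad\|h'-h\|_{C^2(X\setminus O)}<\kappa/2.$$
Let $\cK\subset\cS$ be the set of their values at $p$, in all coordinates and unitary frames, and up to multiplication of $\gamma'$ by positive constants.

\begin{proposition}\label{prop:realise}
The closure of $\cK$ contains $[x]$.
\end{proposition}

\begin{proof}
It suffices to show that $\overline\cK\cap\cS$ is stable under moves. Fix $y_0$ in this set, a move $y_0+V_{e,\sigma}(y_0)$, and a compact neighbourhood $K\subset\cS$ of the corresponding segment.

We first compute the value at the origin of a type I model for $y=(\gamma',F')\in K$. The model equation reads
$$P'_y(\ddb\psi)=-\tau P_{\ddb\phi\wedge\sigma}(F')+O(\tau^2)\quad\text{in }H^m(\C^n).$$
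Write $\phi=\int\hat\phi(\mu)\exp(\I\langle\mu,\cdot\rangle)\,d\mu$, over real covectors $\mu$. The symbol of $\ddb$ is $-e_\mu$, where $e_\mu=\I\mu^{1,0}\wedge\mu^{0,1}$. By positivity, $|e_\mu A|\leq C|P'_y(e_\mu A)|$. The Fourier transform of the remainder is $O(\tau^2)$ in $L^1$. Comparing with \eqref{eq:move}, we find that the value at the origin is
$$y+\tau V_\phi(y)+O(\tau^2),\qquad V_\phi(y)=-\int\hat\phi(\mu)\,V_{e_\mu,\sigma}(y)\,d\mu.$$
The constant depends only on $K$, $\phi$ and $\sigma$.

The function $\mu\mapsto V_{e_\mu,\sigma}(y)$ is even, continuous and homogeneous of degree two. Write $e=e_{\mu_0}$ and take $\phi=-\chi(\cdot/T)\cos\langle\mu_0,\cdot\rangle$. As $T\to\infty$, $-\hat\phi$ is the average of two approximate identities with Schwartz kernel, centred at $\pm\mu_0$. So, given $\epsilon>0$, we can fix $\phi$ with $|V_\phi-V_{e,\sigma}|\leq\epsilon$ on $K$.

Suppose now that $y\in\cK\cap K$. Apply Lemmas~\ref{lem:glue} and~\ref{lem:correct} to a solution with value $y$ and to this model. The form $\beta$ is exact, so the hypothesis on summands holds by Lemma~\ref{lem:nec}. For fixed $\tau$, the error in Lemma~\ref{lem:glue}, and hence the correction, can be made as small as we like. We obtain $y'\in\cK$ with
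$$|y'-y-\tau V_{e,\sigma}(y)|\leq\epsilon\tau+C_\phi\tau^2.$$
Here neither $C_\phi$ nor the allowed range of $\tau$ depends on the global solution; only $\rho$ does.

Take $1/\tau$ to be an integer and repeat this $1/\tau$ times, starting from a point of $\cK$ within $\epsilon$ of $y_0$. This is an Euler scheme for the smooth vector field $V_{e,\sigma}$, whose integral curve through $y_0$ is our segment. By the discrete Gronwall inequality, for small $\epsilon$ and then small $\tau$, it stays in $K$ and ends within $C(\epsilon+C_\phi\tau)$ of $y_0+V_{e,\sigma}(y_0)$.
\end{proof}

\subsection{Pull-back of a solution}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
We must prove $(3)\Rightarrow(2)$. By Proposition~\ref{prop:realise}, $\cK$ meets $\mathcal U$. We change the solution and the coordinates accordingly, and multiply all polynomials by the same constant. So we may assume that $x\in\mathcal U$.

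Take the type II models for $x$, and $\Lambda$ from Lemma~\ref{lem:glue}. Choose $\epsilon$ so small that Lemma~\ref{lem:correct} applies to $2\Lambda$-bounded backgrounds with error $2\epsilon$. Then fix $\rho$ small enough for both lemmas. We now have backgrounds $(\hat\gamma+\beta_\lambda,\nabla,F^\sharp)$ for all $\lambda\in(0,1]$.

By the description of the cohomology of a blow-up \cite[Theorem 7.31]{Vo},
$$\mathbf c=\pi^*[\gamma+\gamma']+\sum_{j=1}^{n-1}\varepsilon_jD^{n-j},$$
where $\gamma'$ is harmonic for a fixed K\"ahler metric on $X$, and $\gamma'$ and the $\varepsilon_j$ are $O(\eta)$. Condition (3) gives $(-1)^{n-1}\varepsilon_1>0$. For small $\eta$ there is therefore $\lambda\in(0,1]$ with
$$(-1)^{n-1}\varepsilon_1=(2\pi\rho^2)^{n-1}cb\,\lambda^{2b}.$$
By \eqref{eq:beta}, the form
$$\tilde\gamma=\pi^*\gamma+\rho^{2n-2}\beta_\lambda+\pi^*\gamma'+\sum_{j=2}^{n-1}\varepsilon_j\Big(-\frac{\theta}{2\pi}\Big)^{n-j}$$
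represents $\mathbf c$. Its first two terms rescale to $\hat\gamma+\beta_\lambda$.

Since $\rho$ is now fixed, the other terms contribute $O(\eta w^3)$ to the coefficients of index $0$ and $1$, and $O(\eta)$ to those of index $j\geq2$. These bounds hold with all derivatives and uniformly in $\lambda$. Also $w^{-1}F^\sharp$ is bounded in $H^k\cap C^{k+1}$, uniformly in $\lambda$. So these terms change $Q$ by $O(\eta w)$, and change the error by $O(\eta)$ in $\cY^k$.

For small $\epsilon$ and then small $\eta$, the rescaling of $\tilde\gamma$ thus gives a $2\Lambda$-bounded background with error at most $2\epsilon$. The second part of (3) is the remaining hypothesis of Lemma~\ref{lem:correct}, which provides a solution $(\tilde\gamma,\tilde h)$.

Outside $\pi^{-1}(O)$ we have $\tilde\gamma=\gamma+\gamma'$, and $\tilde h$ is obtained from $h$ by $\exp(-\pi\rho^2s)$. There the $C^2$ norm of $\rho^2s$ for $g_X$ is at most $C\|s\|_{\cX^k}\leq C\epsilon$. This gives (2) if $\epsilon$ and $\eta$ were chosen small enough.
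\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:crit} and Propositions~\ref{prop:quad}, \ref{prop:32} and~\ref{prop:high}, the value at $p$ is tame. Apply Theorem~\ref{thm:tame}.
\end{proof}

\section{\texorpdfstring{$P$}{P}-positivity and birational morphisms}\label{sec:num}

\begin{proof}[Proof of Theorem~\ref{thm:num}]
Since $X$ is smooth, there is an effective $\mathbb Q$-divisor $\Delta$ supported on $D$ such that $A=\pi^*H-\Delta$ is ample \cite[Lemma 2.62]{KM}. Let $V\not\subset D$ be irreducible of dimension $k$, with $0<k<n$. Then
$$(\pi^*H^k-A^k)\cdot V=\sum_{i=0}^{k-1}\pi^*H^i\cdot A^{k-1-i}\cdot\Delta\cdot V\geq0.$$
The integral over $V$ of any fixed class is bounded by a constant times $A^k\cdot V$. So, for a class within $\eta$ of $\pi^*[\gamma]$, the projection formula gives
$$\delta_k\tilde P_V(\pi^*E)\geq\epsilon\,\pi^*H^k\cdot V-C\eta\,A^k\cdot V\geq(\epsilon-C\eta)\,A^k\cdot V.$$
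For small $\eta$, only the subvarieties of $D$ are left to be tested. The condition for $k=0$ concerns the sign of $\gamma_n$, and is open.

For the last assertion, note that $\ch(\pi^*E)$ is invertible, and consider
$$\pi^*[\gamma]+t\,\ch(\pi^*E)^{-1}\sum_{k=1}^{n-1}\delta_k(A^k-\pi^*H^k),\qquad0<t\leq\epsilon.$$
For this class $\tilde P_{\tilde X}(\pi^*E)=0$, and $\delta_k\tilde P_V(\pi^*E)\geq t\,A^k\cdot V$ for every $V$ of dimension $0<k<n$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:DNST} is false without uniformity. Mumford's ruled surface carries a class $\xi$ that is positive on every curve and has $\xi^2=0$ \cite[Example 1.5.2]{La}. For $\gamma=\gamma_1\in\xi$ and $\delta_1=1$, the trivial line bundle is $P_\delta$-positive. If its pullback to the blow-up of a point were $\tilde P_\delta$-positive, then $\varepsilon_1<0$ and $\pi^*\xi+\varepsilon_1D$ would be nef. But this class has negative square.
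\end{remark}

\section{Applications}\label{sec:app}

\subsection{The dHYM equation on surfaces}

\begin{proof}[Proof of Corollary~\ref{cor:dHYM}]
Write $Z_X(E)=R+\I J$, so that
$$P(F)=\tfrac J2(F^2-\omega^2)+R\,\omega\wedge F.$$
For the K\"ahler class $\pi^*[\omega]-tD$, the number $J$ is unchanged and $R$ becomes $R_t=R-rt^2/2$. The class of the corresponding polynomial tends to $\pi^*[\gamma]$ as $t\to0$. It satisfies $\tilde P_{\tilde X}(\pi^*E)=0$ and $\tilde P_D(\pi^*E)=rtR_t$. By Lemma~\ref{lem:nec}, $R>0$ is necessary. If $R>0$, Theorem~\ref{thm:main} gives a solution $(\tilde\gamma,\tilde h)$ in this class for small $t$, and we only have to bring $\tilde\gamma$ to the dHYM shape.

If $J=0$, then $\omega_t=\tilde\gamma_1/R_t$ is K\"ahler. The form $\tilde\gamma_0$ has integral zero, and a conformal change of $\tilde h$ removes it.

If $J\neq0$, complete the square as in \cite{KS}. The form $G=JF+\tilde\gamma_1\Id$ satisfies $G^2=\mu\,\Id$, with $\mu=\tilde\gamma_1^2-2J\tilde\gamma_0$. We claim that $\mu>0$. At a point, let $A$, $B$, $C$ be the coefficients of $e_1$, $\I dz_1\wedge d\bar z_2$, $e_2$ in $G$. With braces denoting anticommutators, $\{A,C\}-\{B,B^*\}=\mu\,\Id$ and
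\begin{equation}\label{eq:Qsurf}
2Q(\xi)=\Tr\Big(\xi_1^*\big(\{C,\xi_1\}-\{B^*,\xi_2\}\big)+\xi_2^*\big(\{A,\xi_2\}-\{B,\xi_1\}\big)\Big).
\end{equation}
Taking $\xi_2=0$ shows that $C>0$. Taking $(\xi_1,\xi_2)=(B^*,C)$ gives $\mu\Tr C>0$, which proves the claim.

We have $\int\mu=(R_t^2+J^2)(\pi^*[\omega]-tD)^2$. Yau's theorem \cite{Ya} gives a K\"ahler form $\omega_t\in\pi^*[\omega]-tD$ with $(R_t^2+J^2)\omega_t^2=\mu$. By the $\partial\bar\partial$-lemma, a conformal change of $\tilde h$ has curvature $F'$ with $JF'+R_t\omega_t\Id=G$. This metric solves the dHYM equation for $\omega_t$. It is $P$-positive, because $Q$ depends only on $G$.
\end{proof}

The bundle $\pi^*E$ is simple and $R_t>0$, so the corollary can be iterated.

\begin{example}
Let $E=T\PP^2$ with the Fubini--Study metric, and let $\omega$ be the Fubini--Study form of degree $a>\sqrt{3/2}$. Then $Z_X(E)=a^2-\frac32+3a\I$. By homogeneity and Schur's lemma, $P(F)$ is a constant multiple of $\omega^2\Id$. Its trace integrates to zero, so it vanishes. Up to a positive factor, the coefficients of $F$ in unitary coordinates satisfy $A,C\geq\Id$ and $\|B\|=1$. The contribution of $JF$ to \eqref{eq:Qsurf} is thus non-negative, and that of $R\omega$ is positive.

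Consequently, on every surface obtained from $\PP^2$ by finitely many blow-ups, infinitely near points allowed, the pullback of $T\PP^2$ has a $P$-positive dHYM metric for some K\"ahler form whose class pushes forward to $[\omega]$.
\end{example}

\subsection{Large volume solutions}
Let $(\gamma^{(l)},h_l)$ be solutions in any rank and dimension, with curvature bounded at $p$. Suppose that positive multiples of $\gamma^{(l)}$ converge to $\bar\gamma_0+\bar\gamma_1$ with $\bar\gamma_1>0$. This is the case for the large volume solutions of \cite{DMS}. After this normalisation the values at $p$ are bounded, and all their limit points are pairs in $\cS$ with linear polynomial, hence tame. As $\mathcal T$ is open, Theorem~\ref{thm:tame} applies for each large fixed $l$. The exceptional divisor may then be taken arbitrarily small, with no further increase of the volume.

\begin{thebibliography}{99}

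\bibitem{AH} T. Ananyan and M. Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem{AP} C. Arezzo and F. Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. \textbf{196} (2006).

\bibitem{Bu} N. P. Buchdahl, \emph{Blowups and gauge fields}, Pacific J. Math. \textbf{196} (2000), 69--111.

\bibitem{CT} A. Clarke and C. Tipler, \emph{Blowing-up Hermitian Yang--Mills connections}, arXiv:2301.00525.

\bibitem{De} R. Delloque, \emph{Perturbations of a vector bundle whose curvature form solves a polynomial equation}, arXiv:2507.01534.

\bibitem{DNST} R. Delloque, A. Napame, C. Scarpa and C. Tipler, \emph{Polynomial stability conditions for vector bundles: positivity, equivariance and blow-ups}, arXiv:2506.23842.

\bibitem{DMS} R. Dervan, J. B. McCarthy and L. M. Sektnan, \emph{$Z$-critical connections and Bridgeland stability conditions}, Camb. J. Math. \textbf{12} (2024).

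\bibitem{DS} R. Dervan and L. M. Sektnan, \emph{Hermitian Yang--Mills connections on blowups}, J. Geom. Anal. \textbf{31} (2021), 516--542.

\bibitem{Es} J. D. Eshelby, \emph{The determination of the elastic field of an ellipsoidal inclusion, and related problems}, Proc. Roy. Soc. London Ser. A \textbf{241} (1957).

\bibitem{KS} J. Keller and C. Scarpa, \emph{$Z$-critical equations for holomorphic vector bundles on K\"ahler surfaces}, arXiv:2405.03312.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Pi} V. P. Pingali, \emph{A vector bundle version of the Monge--Amp\`ere equation}, Adv. Math. \textbf{360} (2020).

\bibitem{Ta} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, Nonlinear analysis and mechanics: Heriot--Watt Symposium IV, Pitman, 1979.

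\bibitem{To} R. A. Toupin, \emph{Saint-Venant's principle}, Arch. Rational Mech. Anal. \textbf{18} (1965).

\bibitem{Vo} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\bibitem{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math. \textbf{31} (1978).

\end{thebibliography}

\end{document}
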